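\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\X}{\mathcal H^{-1}_m(\T)}
\newcommand{\Hm}{\dot H^{-1}(\T)}
\newcommand{\F}{F^{**}}
\newcommand{\Fe}{F_\eps}
\newcommand{\Wc}{W^{**}}
\newcommand{\Wp}{W^{**\,\prime}}
\newcommand{\ue}{u_\eps}
\newcommand{\ub}{\overline u}
\newcommand{\ube}{\overline u_\eps}

\title[Convergence of the Cahn-Hilliard equation: a short proof]
{A short proof of the convergence of the one-dimensional Cahn-Hilliard equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellettini, Bertini, Mariani and Novaga proved that, for energetically
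well-prepared data, the solutions of $u_t=(W'(u)-\eps^2u_{xx})_{xx}$ on the
circle converge to the solution of a Stefan problem as $\eps\downarrow0$.
We give a short proof, under weaker assumptions on $W$. The analysis of
oscillations is replaced by an explicit pointwise estimate for the chemical
potential, valid wherever $W$ agrees with its convex envelope.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behaviour, as $\eps\downarrow0$, of the solution $\ue$
of the Cahn-Hilliard equation \cite{CH}
\begin{equation}\label{eq:ch}
\begin{cases}
\partial_t\ue=\big(W'(\ue)-\eps^2(\ue)_{xx}\big)_{xx}
 &\text{in }(0,+\infty)\times\T,\\
\ue=\ube &\text{on }\{0\}\times\T,
\end{cases}
\end{equation}
where $\T:=\R/\mathbb Z$ and $W$ is a nonconvex potential, for example
$W(\xi)=(1-\xi^2)^2/4$. Let $\Wc$ be the convex envelope of $W$, and set
\[
\Fe(v)=\int_\T\Big(\frac{\eps^2}{2}v_x^2+W(v)\Big)\,dx,
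\qquad
\F(v)=\int_\T\Wc(v)\,dx.
\]
The $H^{-1}$-gradient flow of $\Fe$ is \eqref{eq:ch}. That of $\F$ is the
Stefan problem in its weak form,
\begin{equation}\label{eq:stefan}
\begin{cases}
\partial_tu=\big(\Wp(u)\big)_{xx} &\text{in }(0,+\infty)\times\T,\\
u=\ub &\text{on }\{0\}\times\T.
\end{cases}
\end{equation}
Bellettini, Bertini, Mariani and Novaga \cite[Theorem 3.2]{BBMN} showed that if
$\ube\to\ub$ in $H^{-1}$ and $\Fe(\ube)\to\F(\ub)$, then $\ue$ converges to $u$,
together with the energies and their slopes. Our purpose is to give a simpler
proof of this result, which is stated precisely as Theorem~\ref{thm:main}.

The method of Sandier and Serfaty \cite{SS,Se} reduces the problem to a lower
semicontinuity property of the slopes
\[
|\nabla\Fe|(v)=\|e_\eps(v)_x\|_{L^2(\T)},
\qquad e_\eps(v):=W'(v)-\eps^2v_{xx}.
\]
This property is the hard part, since functions with bounded energy and slope
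can oscillate on the scale $\eps$. Its proof takes up Sections 4--6 of
\cite{BBMN}. It goes through a uniform $L^\infty$ bound, Young measures and a
correlation inequality for them, two lemmata that localize the oscillations,
an almost everywhere convergence argument, and a study of the set where the
limit takes unstable values. The only other treatment we know is due to
Delgadino \cite{De}, who considers a degenerate mobility and also proceeds by
localizing the oscillations.

We use none of these steps. We prove instead (Lemma~\ref{lem:contact}) that,
for each fixed $\eps$ and $v$,
\begin{equation}\label{eq:key}
|e_\eps(v)-\Wp(v)|\le3\Big(\eps^2\,\Fe(v)\,|\nabla\Fe|^6(v)\Big)^{1/8}
\quad\text{on }\{x:\ W(v(x))=\Wc(v(x))\}.
\end{equation}
To see why, read $\eps^2v_{xx}=W'(v)-e_\eps(v)$ as Newton's law with time $x$.
At a point of the set in \eqref{eq:key}, after a tangent line is subtracted
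from $W$, the particle is at a global maximum of its potential. Any residual
force makes it fall at least as fast as in free fall, and the bound on the
kinetic energy then limits the size of that force.

Outside the set in \eqref{eq:key} the function $\Wp(v)$ is locally constant,
however much $v$ oscillates. There we replace $e_\eps(v)$ by its affine
interpolation, which does not increase the Dirichlet integral. The result is
uniformly close to $\Wp(v)$ on all of $\T$ (Lemma~\ref{lem:interp}). It is
therefore an approximate subgradient of $\F$, and the inequality between the
slopes follows by taking a weak limit.

Multiplying the equation for $v$ by $v_x$ is a classical device, see for
instance \cite{CGS}, and it is also the starting point of
\cite[Lemma 5.1]{BBMN}. The link between oscillations and the tangent lines of
$W$ is emphasized in \cite{De}. The passage from slopes to flows in
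Section~\ref{sec:flow} is the argument of \cite{SS}, as in \cite{BBMN}, and the
convex analysis in Section~\ref{sec:relax} is standard \cite{Br71,Br73}. To our
knowledge, estimate \eqref{eq:key} and its use through interpolation are new.

\section{Notation}

Fix $m\in\R$. Let $\X$ be the affine space of those $v\in H^{-1}(\T)$ with
$\langle v,1\rangle=m$, and let $\Hm:=\mathcal H^{-1}_0(\T)$. The elements of
$\Hm$ are the distributions $-q_{xx}$ with $q\in H^1(\T)$, and its Hilbert
structure is given by
\begin{equation}\label{eq:scalar}
(-q_{xx},f)_{-1}=\langle f,q\rangle\quad\text{for }f\in\Hm,
\qquad \|q_{xx}\|_{-1}=\|q_x\|_{L^2(\T)}.
\end{equation}
Functions on $\T$ are identified with $1$-periodic functions on $\R$.

\subsection{Assumptions on $W$}

We only assume that $W\in\mathcal C^2(\R;[0,+\infty))$ and that, for some
$C_0>0$,
\begin{equation}\label{eq:growth}
|\xi|\le C_0\big(1+W(\xi)\big),\qquad\xi\in\R.
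\end{equation}
Since $|\xi|/C_0-1$ is convex, \eqref{eq:growth} also holds with $\Wc$ in place
of $W$. Consider the open set
\[
\Sigma_G:=\{\xi\in\R:\ W(\xi)>\Wc(\xi)\}.
\]
The envelope $\Wc$ is affine on each connected component of $\Sigma_G$. If
$\xi\notin\Sigma_G$, a supporting line of $\Wc$ at $\xi$ touches $W$ from below,
so it is the tangent line of $W$. Thus
\begin{equation}\label{eq:tangent}
\Wp(\xi)=W'(\xi),\qquad W(s)\ge W(\xi)+W'(\xi)(s-\xi)
\qquad\text{for }\xi\notin\Sigma_G,\ s\in\R.
\end{equation}
In particular the convex function $\Wc$ is differentiable everywhere, hence of
class $\mathcal C^1$.

\begin{remark}
In \cite{BBMN} the set $\Sigma_G$ is bounded and $W(\xi)\to+\infty$ as
$|\xi|\to+\infty$. Then $\Wc$ is convex and tends to $+\infty$, so
\eqref{eq:growth} holds. We do not need the other hypotheses made there, namely
that $|W'|\le C(1+W)$, that $W$ is affine on no interval, and that $\Sigma_G$
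has finitely many components.
\end{remark}

\subsection{The functionals and their slopes}

We regard $\Fe$ and $\F$ as functionals on $\X$, equal to $+\infty$ outside
$H^1(\T)$ and $L^1(\T)$ respectively. Their slopes are
\begin{align*}
|\nabla\Fe|(v)&:=\|e_\eps(v)_x\|_{L^2(\T)}
&&\text{if }\Fe(v)<+\infty\text{ and }e_\eps(v)\in H^1(\T),\\
|\nabla\F|(v)&:=\|(\Wp(v))_x\|_{L^2(\T)}
&&\text{if }\F(v)<+\infty\text{ and }\Wp(v)\in H^1(\T),
\end{align*}
and $+\infty$ in all other cases.

\subsection{The relaxed functional}\label{sec:relax}

Both \eqref{eq:growth} and the hypotheses of \cite{BBMN} allow $W$ to grow
linearly. In that case sequences of bounded energy can concentrate, and $\F$ is
not lower semicontinuous. To cover this case we use the lower semicontinuous
envelope $\Phi$ of $\F$ in $\X$. It is convex, and $0\le\Phi\le\F\le\Fe$.

When $\Phi(v)<+\infty$, the subdifferential $\partial\Phi(v)$ is the set of all
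$\zeta\in\Hm$ such that
\begin{equation}\label{eq:subdiff}
\F(z)\ge\Phi(v)+(\zeta,z-v)_{-1}
\qquad\text{for all }z\in\X\text{ with }\F(z)<+\infty.
\end{equation}
This is equivalent to the usual definition, which has $\Phi(z)$ on the left,
because the right hand side is continuous in $z$. When $\Phi(v)=+\infty$ the
subdifferential is empty. We write $\partial^\circ\Phi(v)$ for the element of
least norm of $\partial\Phi(v)$, and $|\partial\Phi|(v)$ for its norm, with
$|\partial\Phi|(v):=+\infty$ if $\partial\Phi(v)=\emptyset$.

We need two standard facts. The first is proved in the appendix.

\begin{lemma}[{\bf Relaxation}]\label{lem:relax}
Let $\F(v)<+\infty$. Then $\Phi(v)=\F(v)$. Moreover,
$\partial\Phi(v)=\{-(\Wp(v))_{xx}\}$ if $\Wp(v)\in H^1(\T)$, and
$\partial\Phi(v)=\emptyset$ otherwise. In particular
$|\partial\Phi|(v)=|\nabla\F|(v)$.
\end{lemma}

The second holds for every proper, convex, lower semicontinuous functional on a
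Hilbert space \cite[Lemme 3.3]{Br73}. (The functions of time that appear in it
are measurable, by Yosida approximation \cite[Proposition 2.6]{Br73}.)

\begin{proposition}[{\bf Chain rule}]\label{prop:chain}
If $w\in H^1(0,T;\X)$ and $|\partial\Phi|(w)\in L^2(0,T)$, then $\Phi(w)$ is
absolutely continuous on $[0,T]$ and
$\frac{d}{dt}\Phi(w)=(\partial^\circ\Phi(w),\partial_tw)_{-1}$ almost everywhere.
\end{proposition}

\section{Statement of the main result}

Let $\ube,\ub\in\X$ satisfy $\Fe(\ube)<+\infty$ and $\F(\ub)<+\infty$. As in
\cite[Section 3]{BBMN}, $\ue$ denotes the solution of \eqref{eq:ch}, and $u$ the
gradient flow of $\F$ starting from $\ub$, in the sense of \cite{AGS}. The proof
uses only the following defining properties. The curves $\ue$ and $u$ belong to
$H^1(0,T;\X)$ for every $T>0$, start from $\ube$ and $\ub$, and satisfy for all
$t\ge0$
\begin{align}
\Fe(\ube)&=\Fe(\ue(t))+\frac12\int_0^t\|\partial_t\ue\|_{-1}^2\,ds
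+\frac12\int_0^t|\nabla\Fe|^2(\ue)\,ds,\label{eq:ede}\\
\F(\ub)&=\F(u(t))+\frac12\int_0^t\|\partial_tu\|_{-1}^2\,ds
+\frac12\int_0^t|\nabla\F|^2(u)\,ds.\label{eq:ed}
\end{align}
In addition, by \eqref{eq:ch} and \eqref{eq:scalar},
\begin{equation}\label{eq:speed}
\|\partial_t\ue\|_{-1}=|\nabla\Fe|(\ue)\qquad\text{for a.e. }t>0.
\end{equation}
That $u$ is unique and solves \eqref{eq:stefan} will be checked along the way.

\begin{theorem}[{\bf Convergence of solutions}]\label{thm:main}
Assume that, as $\eps\downarrow0$,
\[
\ube\to\ub\quad\text{in }\X,\qquad \Fe(\ube)\to\F(\ub).
\]
Then, for every $T>0$, we have $\ue\to u$ in $\mathcal C^0([0,T];\X)$ and
\[
\lim_{\eps\downarrow0}\int_0^T
\Big(|\nabla\Fe|(\ue(t))-|\nabla\F|(u(t))\Big)^2dt=0.
\]
Moreover $\Fe(\ue(t))\to\F(u(t))$ for every $t\ge0$.
\end{theorem}

We deduce it from a statement in which time plays no role.

\begin{theorem}[{\bf Lower bound for the slopes}]\label{thm:slope}
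Let $\eps_k\downarrow0$, and let $v_k\to v$ in $\X$ with
$\sup_kF_{\eps_k}(v_k)<+\infty$. Then
\[
\liminf_{k\to+\infty}|\nabla F_{\eps_k}|(v_k)\ge|\partial\Phi|(v).
\]
\end{theorem}

By Lemma~\ref{lem:relax}, the right hand side is $|\nabla\F|(v)$ as soon as
$\F(v)<+\infty$, which is automatic if $W$ is superlinear. We then recover the
inequality of \cite[Theorem 3.3]{BBMN}.

\section{Proof of Theorem~\ref{thm:slope}: preliminary lemmata}

In this section $\eps>0$ and $v\in\X$ are fixed, with $|\nabla\Fe|(v)<+\infty$.
We write
\[
e:=e_\eps(v),\qquad E:=\Fe(v),\qquad S:=\|e_x\|_{L^2(\T)},\qquad
\delta:=3\,(\eps^2ES^6)^{1/8}.
\]
Since $v$ and $e$ belong to $H^1(\T)$, the function $\eps^2v_{xx}=W'(v)-e$ is
continuous, so $v\in\mathcal C^2(\T)$. Also $|e(x)-e(y)|\le S|x-y|^{1/2}$ for all
$x,y\in\R$. The \emph{contact set} of $v$ is the closed periodic set
\[
Z:=\{x\in\R:\ v(x)\notin\Sigma_G\}.
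\]

\begin{lemma}[{\bf The chemical potential on the contact set}]\label{lem:contact}
We have $|e-\Wp(v)|\le\delta$ on $Z$.
\end{lemma}

\begin{proof}
By translation it suffices to estimate $e-\Wp(v)$ at $0$, assuming $0\in Z$. Set
\[
\xi:=v(0),\qquad 2d:=e(0)-W'(\xi),\qquad G(s):=W(s)-W(\xi)-W'(\xi)(s-\xi).
\]
By \eqref{eq:tangent} we have $G\ge0$, and we must show that $2|d|\le\delta$.
Suppose $d\ne0$. Changing $(v,W)$ into $(-v,W(-\,\cdot))$ if necessary, we may
assume $d>0$. Changing $x$ into $-x$, we may also assume $v_x(0)\le0$. Let
$\ell:=d^2/S^2\in(0,+\infty]$, so that
\begin{equation}\label{eq:force}
e-W'(\xi)\ge d\qquad\text{on }[0,\ell).
\end{equation}

As $\eps^2v_{xx}(0)=-2d<0$, there is a largest $a\in(0,\ell]$ such that $v_x<0$
on $(0,a)$, and $a<1$ by periodicity. Multiply the identity
$\eps^2v_{xx}=G'(v)-(e-W'(\xi))$ by $v_x$ and integrate. Using $G(\xi)=0$,
$G\ge0$ and \eqref{eq:force}, we get for $x\in(0,a]$
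\begin{equation}\label{eq:fall}
\frac{\eps^2}{2}v_x(x)^2
=\frac{\eps^2}{2}v_x(0)^2+G(v(x))+\int_0^x\big(e-W'(\xi)\big)|v_x|\,dy
\ \ge\ d\,\big(\xi-v(x)\big)>0.
\end{equation}
Hence $v_x(a)<0$, and the maximality of $a$ forces $\ell=a<1$. In particular
$S>0$.

Inequality \eqref{eq:fall} says that $\big(\sqrt{\xi-v}\,\big)_x\ge\sqrt{d/2}\,/\eps$
on $(0,\ell)$, so that $\xi-v(x)\ge d\,x^2/(2\eps^2)$ there. Using
\eqref{eq:fall} again,
\[
E\ge\int_0^\ell\frac{\eps^2}{2}v_x^2\,dx
\ge d\int_0^\ell(\xi-v)\,dx
\ge\frac{d^2\ell^3}{6\eps^2}=\frac{d^8}{6\eps^2S^6}.
\]
Therefore $2d\le2\,(6\eps^2ES^6)^{1/8}\le\delta$.
\end{proof}

\begin{lemma}[{\bf Interpolation}]\label{lem:interp}
There exists $q\in H^1(\T)$ such that
\[
\|q_x\|_{L^2(\T)}\le S,\qquad \|q-\Wp(v)\|_{L^\infty(\T)}\le\delta.
\]
\end{lemma}

\begin{proof}
The continuous function $p:=\Wp(v)$ is constant on the closure of each connected
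component of $\R\setminus Z$, because $v$ maps that component into a single
component of $\Sigma_G$. If $Z=\emptyset$, take $q:=p$.

Otherwise the components of $\R\setminus Z$ are bounded intervals with endpoints
in $Z$. Let $q$ be the periodic function that equals $e$ on $Z$ and is affine on
the closure of each of these intervals. Thus $q$ is a primitive of the function
that equals $e_x$ on $Z$ and, on each interval, the mean value of $e_x$ over that
interval. Jensen's inequality gives $\|q_x\|_{L^2(\T)}\le S$.

By Lemma~\ref{lem:contact}, $|q-p|\le\delta$ on $Z$. On each of the intervals
$q-p$ is affine, so the bound extends from the endpoints to the interior.
\end{proof}

\section{Proof of Theorem~\ref{thm:slope}}

We may assume that $L:=\liminf_k|\nabla F_{\eps_k}|(v_k)$ is finite and, passing
to a subsequence, that the slopes are finite and converge to $L$. Let $q_k$ and
$\delta_k$ be associated with $v_k$ by Lemma~\ref{lem:interp}. Since energies and
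slopes are bounded, $\delta_k\to0$. Set $\zeta_k:=-(q_k)_{xx}$. Then
$\|\zeta_k\|_{-1}\le|\nabla F_{\eps_k}|(v_k)$, so along a further subsequence
$\zeta_k\rightharpoonup\zeta$ in $\Hm$, with $\|\zeta\|_{-1}\le L$.

Let $z\in\X$ with $\F(z)<+\infty$. By the convexity of $\Wc$ and
\eqref{eq:scalar},
\begin{align*}
\F(z)&\ge\F(v_k)+\int_\T\Wp(v_k)\,(z-v_k)\,dx\\
&\ge\Phi(v_k)+(\zeta_k,z-v_k)_{-1}-\delta_k\|z-v_k\|_{L^1(\T)}.
\end{align*}
The last term tends to zero, since $(v_k)$ is bounded in $L^1(\T)$ by
\eqref{eq:growth}. As $v_k\to v$ strongly and $\Phi$ is lower semicontinuous, in
the limit we obtain $\Phi(v)<+\infty$ and \eqref{eq:subdiff}. Hence
$\zeta\in\partial\Phi(v)$, and $|\partial\Phi|(v)\le\|\zeta\|_{-1}\le L$.
\qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:flow}

Fix $T>0$.

\smallskip
\noindent\emph{Step 1: characterization of $u$.}
Let $w\in H^1(0,T;\X)$ satisfy $w(0)=\ub$ and
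\begin{equation}\label{eq:edi}
\Phi(w(T))+\frac12\int_0^T\|\partial_tw\|_{-1}^2\,dt
+\frac12\int_0^T|\partial\Phi|^2(w)\,dt\le\Phi(\ub).
\end{equation}
By Proposition~\ref{prop:chain}, the left hand side minus the right hand side
equals $\frac12\int_0^T\|\partial_tw+\partial^\circ\Phi(w)\|_{-1}^2\,dt$. Hence
$\partial_tw=-\partial^\circ\Phi(w)$ almost everywhere.

By \eqref{eq:ed} and Lemma~\ref{lem:relax}, this applies to $u$. So $u$ solves
\eqref{eq:stefan}, and
\begin{equation}\label{eq:speedu}
\|\partial_tu\|_{-1}=|\nabla\F|(u)\qquad\text{for a.e. }t.
\end{equation}
For any $w$ as above, the monotonicity of $\partial\Phi$ now gives
$\frac{d}{dt}\|w-u\|_{-1}^2\le0$. We conclude that $w=u$.

\smallskip
\noindent\emph{Step 2: convergence of the curves.}
Let $\eps_k\downarrow0$. By \eqref{eq:ede}, the sequence $(u_{\eps_k})$ is
bounded in $H^1(0,T;\X)$, and $F_{\eps_k}(u_{\eps_k}(t))$ is bounded uniformly in
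$k$ and $t$. By \eqref{eq:growth}, the functions $u_{\eps_k}(t)$ stay in a bounded
subset of $L^1(\T)$, which is relatively compact in $H^{-1}(\T)$. The
Ascoli-Arzel\`a theorem yields a subsequence and a curve $w\in H^1(0,T;\X)$, with
$w(0)=\ub$, such that
\[
u_{\eps_k}\to w\ \text{ in }\mathcal C^0([0,T];\X),\qquad
\partial_tu_{\eps_k}\rightharpoonup\partial_tw\ \text{ in }L^2(0,T;\Hm).
\]
We pass to the limit in \eqref{eq:ede} with $t=T$. The left hand side tends to
$\F(\ub)=\Phi(\ub)$. For the three terms on the right we use, in this order, the
inequality $\Fe\ge\Phi$ and the lower semicontinuity of $\Phi$, the weak lower
semicontinuity of the norm, and Fatou's lemma with Theorem~\ref{thm:slope}. We
obtain \eqref{eq:edi}, so $w=u$ by Step 1. Since $(\eps_k)$ was arbitrary, both
convergences hold for the whole family $(\ue)$, with limit $u$.

\smallskip
\noindent\emph{Step 3: convergence of slopes and energies.}
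By \eqref{eq:speed} and \eqref{eq:speedu}, the identities \eqref{eq:ede} and
\eqref{eq:ed} take the form
\begin{equation}\label{eq:energies}
\Fe(\ue(t))=\Fe(\ube)-\int_0^t\|\partial_t\ue\|_{-1}^2\,ds,\qquad
\F(u(t))=\F(\ub)-\int_0^t\|\partial_tu\|_{-1}^2\,ds.
\end{equation}
Since $\liminf_{\eps\downarrow0}\Fe(\ue(T))\ge\Phi(u(T))=\F(u(T))$, it follows that
\[
\limsup_{\eps\downarrow0}\int_0^T\|\partial_t\ue\|_{-1}^2\,dt
\le\int_0^T\|\partial_tu\|_{-1}^2\,dt.
\]
The weak convergence $\partial_t\ue\rightharpoonup\partial_tu$ in $L^2(0,T;\Hm)$
is therefore strong. By \eqref{eq:speed} and \eqref{eq:speedu}, the slopes
converge in $L^2(0,T)$. By \eqref{eq:energies}, the energies converge uniformly on
$[0,T]$.
\qed

\appendix
\section{}

\begin{proof}[Proof of Lemma~\ref{lem:relax}]
Let $v_n\to v$ in $\X$, and let $(\rho_h)$ be standard mollifiers. Jensen's
inequality gives $\F(v_n)\ge\F(\rho_h*v_n)$, and $\rho_h*v_n\to\rho_h*v$ uniformly
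as $n\to+\infty$. Hence $\liminf_n\F(v_n)\ge\F(\rho_h*v)$. Since $v\in L^1(\T)$,
we have $\rho_h*v\to v$ almost everywhere as $h\downarrow0$, and Fatou's lemma
gives $\liminf_n\F(v_n)\ge\F(v)$. Thus $\Phi(v)=\F(v)$.

Set $p:=\Wp(v)$. If $p\in H^1(\T)$, then $\zeta=-p_{xx}$ satisfies
\eqref{eq:subdiff} by the convexity of $\Wc$. Conversely, suppose that
$-q_{xx}\in\partial\Phi(v)$ with $q\in H^1(\T)$. Let $\varphi$ be a bounded
function with zero mean that vanishes outside $\{|v|\le n\}$, for some $n$.
Taking $z=v+s\varphi$ in \eqref{eq:subdiff} and differentiating at $s=0$, we find
$\int_\T(p-q)\varphi\,dx=0$. So $p-q$ is almost everywhere constant on each set
$\{|v|\le n\}$, and hence on $\T$. Therefore $p\in H^1(\T)$ and $q_{xx}=p_{xx}$.
\end{proof}

\end{document}
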